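\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}

\newcommand{\lo}[1]{\mathbf{#1}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\Q}{\mathrel{Q}}
\newcommand{\tim}{\operatorname{time}}
\newcommand{\bit}{\operatorname{bit}}
\newcommand{\cpy}{\operatorname{copy}}
\newcommand{\G}{\mathsf{G}}

\title{Sharp bounds for the monadic Grzegorczyk logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B45, 03B55, 06E25, 68Q17}
\keywords{Grzegorczyk logic, monadic fragment, finite model property, complexity, subframe logic, modal companion}

\begin{document}

\begin{abstract}
We show that the monadic Grzegorczyk logic $\lo{MGrz}$, with or without the Barcan formula, has countermodels of doubly exponential size, that this bound is optimal, and that both logics are EXPSPACE-complete. We then prove that $\lo{Grz}$ is the only subframe logic of infinite depth above $\lo{Grz}$ whose monadic extension has the finite model property, or is even Kripke complete. Finally, we show that the G\"odel translation into $\lo{QGrz}$, which is faithful on one-variable formulae, is not faithful on two-variable formulae. In fact, for $\lo L\supseteq\lo{S4}$, the predicate logic $\lo{QL}$ is a modal companion of intuitionistic predicate logic only if $\lo L=\lo{S4}$.
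\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The modal companions of intuitionistic propositional logic are the logics between $\lo{S4}$ and the Grzegorczyk logic $\lo{Grz}$ (see, e.g., \cite[Sec.~9.6]{CZ}). Once quantifiers are added, the lower end of this picture survives: $\lo{QS4}$ is a modal companion of the intuitionistic predicate calculus $\lo{IQC}$ (see \cite[p.~156]{GSS}). The same was claimed for $\lo{QGrz}$ in 1989, but the proof depends on a statement that later proved false (see \cite[Rem.~2.11.13]{GSS} and \cite{BC}). Rybakov \cite{Ryb} recently showed that $\lo{IQC}$ is incomplete for Noetherian Kripke bundles, which rules out one way of repairing the proof, and left the question itself open.

More is known about formulae with one individual variable. These can be treated as bimodal formulae, the quantifier becoming an $\lo{S5}$-modality, and each modal logic $\lo L$ has a least monadic extension $\lo{ML}$. Bezhanishvili and Khan \cite{BK24} proved that Esakia's logic $\lo{MGrz}$ has the finite model property (fmp), and deduced that it axiomatizes the one-variable fragment of $\lo{QGrz}$. It follows that the G\"odel translation into $\lo{QGrz}$ is faithful on one-variable formulae. In \cite{BK25} they obtained the fmp for $\lo{MGrzB}$, the extension of $\lo{MGrz}$ by the Barcan formula, and for the product $\lo{Grz}\times\lo{S5}$. Both papers use selective filtration. The size estimates in \cite{BK24} are at least triply exponential, while \cite{BK25} bounds the depth of a countermodel and then appeals to local tabularity.

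We determine how far these results can be taken in three directions. The first is quantitative. A non-theorem of $\lo{MGrz}$ or $\lo{MGrzB}$ with $n$ subformulae has a countermodel with at most $8^{4^n}$ points (Theorem~\ref{small}). Countermodels with $2^{2^{\Omega(n)}}$ points are sometimes necessary (Theorem~\ref{large}), and both logics are EXPSPACE-complete (Theorem~\ref{complete}). The closest earlier result is the EXPSPACE-completeness of $\lo{K4}\times\lo{S5}$ and $\lo{S4}\times\lo{S5}$, due to Hertling and Krommes \cite{HK}. Our models are built from sets of types, as in the quasimodel method (see \cite{GKWZ}). We use the auxiliary formulae from the usual completeness proof for $\lo{Grz}$ (see, e.g., \cite[Ch.~12]{Boo}). The new step is to apply them a second time, to the statements that a given type is realized. This ranks the clusters and removes the need for any selection of points.

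The second direction is the choice of the underlying logic. The fmp of $\lo{Grz}$ is an instance of Fine's theorem \cite{Fin85} that transitive subframe logics have the fmp, so one might expect the theorem of \cite{BK24} to hold for all subframe logics $\lo L\supseteq\lo{Grz}$. We show that it holds exactly when $\lo L=\lo{Grz}$ or $\lo L$ has finite depth. In every other case $\lo{ML}$ is Kripke incomplete, with or without the Barcan formula (Theorem~\ref{dichotomy}). For comparison, Kurucz \cite{Kur} showed that commutators such as $[\lo{S4.3},\lo{S5}]$ lack the fmp, and Kripke incomplete commutators of two logics of unbounded depth were found in \cite{GKWZ05}.

The third direction is the number of variables. We show that $\lo{QGrz}$ is not a modal companion of $\lo{IQC}$, the counterexample having two variables (Example~\ref{counter}). The same is true of $\lo{QL}$ for every proper extension $\lo L$ of $\lo{S4}$ (Theorem~\ref{companion}). On the positive side, $\lo{MGrzB}$ axiomatizes the one-variable fragment of $\lo{QGrz}$ with the Barcan formula (Theorem~\ref{barcan}).

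Section~\ref{prelim} fixes notation. Sections~\ref{upper} and~\ref{lower} contain the upper and lower bounds, Section~\ref{subframe} treats subframe logics, and Section~\ref{predicate} predicate logics. In Section~\ref{conclusion} we transfer the bounds to $\lo{Grz}\times\lo{S5}$ and state two open problems.

\section{Monadic modal logic}\label{prelim}

All logics are normal, and we follow \cite{CZ} for unimodal notions. Monadic formulae are built from propositional letters with $\neg$, $\vee$, $\Diamond$, and $\exists$. The other Boolean connectives, $\Box=\neg\Diamond\neg$, and $\forall=\neg\exists\neg$ are abbreviations.

\begin{defn}
For a unimodal logic $\lo L$, let $\lo{ML}$ be the least normal bimodal logic containing $\lo L$ for $\Diamond$, $\lo{S5}$ for $\exists$, and $\exists\Diamond p\to\Diamond\exists p$. Let $\lo{MLB}$ be its extension by the \emph{Barcan formula} $\Diamond\exists p\to\exists\Diamond p$.
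\end{defn}

\begin{defn}
An \emph{$\lo{MS4}$-frame} is a triple $(X,R,E)$, where $R$ is a preorder interpreting $\Diamond$, $E$ is an equivalence relation interpreting $\exists$, and
\[
x\E y\R z\ \Longrightarrow\ x\R u\E z\text{ for some }u. \tag{LC}
\]
The classes $E[x]$ are called \emph{clusters}. We write $x\Q y$ if $x\R u\E y$ for some $u$.
\end{defn}

By (LC), $Q$ is a preorder containing $R$ and $E$, and its box is $\Box\forall$. The Barcan formula corresponds to
\[
x\R y\E z\ \Longrightarrow\ x\E u\R z\text{ for some }u. \tag{RC}
\]
The axioms of $\lo{MS4B}$ are Sahlqvist formulae. Hence $\lo{MS4}$ is Kripke complete, and the canonical frame of a consistent extension of $\lo{MS4}$ is an $\lo{MS4}$-frame, which satisfies (RC) if the logic contains the Barcan formula. An $\lo{MS4}$-frame validates $\lo{MGrz}$ iff $R$ is a Noetherian partial order.

\begin{lem}\label{antisym}
In an $\lo{MGrz}$-frame, $x\Q y\Q x$ implies $x\E y$.
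\end{lem}
\begin{proof}
Let $x'$ be $R$-maximal in $E[x]$. There are $y'\in E[y]$ and $x''\in E[x]$ with $x'\R y'\R x''$. Maximality gives $x''=x'$, and antisymmetry then gives $y'=x'$.
\end{proof}

The \emph{product} of a poset $(W,\le)$ and a nonempty set $D$ is the frame on $W\times D$ in which $(w,d)\R(w',d')$ iff $w\le w'$ and $d=d'$, and $(w,d)\E(w',d')$ iff $w=w'$. The logic of all such products with $W$ Noetherian is $\lo{Grz}\times\lo{S5}$. We have $\lo{MS4}\subseteq\lo{MGrz}\subseteq\lo{MGrzB}\subseteq\lo{Grz}\times\lo{S5}$.

\section{Small countermodels}\label{upper}

In this section, $\lo M$ is $\lo{MGrz}$ or $\lo{MGrzB}$, and $(X,R,E)$ is its canonical frame, equipped with the canonical valuation. For a formula $\psi$, put
\[
\psi^\sharp=\Diamond(\neg\psi\wedge\Diamond\psi).
\]
The Grzegorczyk axiom is used only through the next lemma.

\begin{lem}\label{drop}
If $x\models\neg\psi\wedge\Diamond\psi$, then $x\models\psi^\sharp$ and some $y\in R[x]$ satisfies $\psi\wedge\neg\psi^\sharp$.
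\end{lem}
\begin{proof}
The first claim holds by reflexivity. Substituting $\neg\psi$ for $p$ in $\Box(\Box(p\to\Box p)\to p)\to p$ and contraposing gives $\psi\to\Diamond(\psi\wedge\neg\psi^\sharp)$. The second claim follows by transitivity.
\end{proof}

Fix a formula $\varphi$. Let $S$ be its set of subformulae, $n=|S|$, and $\Sigma=S\cup\{\psi^\sharp\mid\Diamond\psi\in S\}$.

\begin{defn}\
\begin{enumerate}
\item A \emph{type} is a set $t\subseteq\Sigma$ that respects the truth tables of the formulae $\neg\psi$ and $\psi\vee\chi$ in $S$, and contains $\Diamond\psi$ whenever $\Diamond\psi\in S$ and $\psi\in t$. Let $d(t)$ be the set of members of $t$ that begin with $\Diamond$. Let $N\le4^n$ be the number of types.
\item A \emph{state} is a nonempty set $q$ of types such that, for all $t\in q$ and $\exists\psi\in S$, we have $\exists\psi\in t$ iff $\psi$ belongs to some member of $q$.
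\item For states $q,q'$, write $q\sqsubseteq q'$ if for each $t\in q$ there is $t'\in q'$ with $d(t')\subseteq d(t)$. If $\lo M=\lo{MGrzB}$, we also require that for each $t'\in q'$ there is $t\in q$ with $d(t')\subseteq d(t)$.
\end{enumerate}
\end{defn}

In both cases $\sqsubseteq$ is transitive.

\begin{defn}\label{good}
Let $q$ be a state and $k<\omega$. By recursion on $k$, call $(q,k)$ \emph{good} if for all $t\in q$ and $\Diamond\psi\in t\cap S$ with $\psi\notin t$, there is a type $t'$ containing $\psi$ such that one of the following holds:
\begin{enumerate}
\item[(G1)] $d(t')\subsetneq d(t)$ and $t'\in q$;
\item[(G2)] $d(t')\subseteq d(t)$ and $t'\in q'$ for some good $(q',k')$ with $q\sqsubseteq q'$ and $k'<k$.
\end{enumerate}
\end{defn}

Each $x\in X$ has a type $t(x)=\{\sigma\in\Sigma\mid x\models\sigma\}$ and a state $q(x)=\{t(y)\mid y\in E[x]\}$. For a type $t$, let $\widehat t$ be the conjunction of the members of $t$ and the negations of the members of $\Sigma\setminus t$. Thus $x\models\exists\widehat t$ iff $t\in q(x)$. The \emph{rank} $r(x)$ is the number of formulae true at $x$ among the $2N$ formulae
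\[
\Diamond\exists\widehat t,\qquad(\exists\widehat t\,)^\sharp\qquad(t\text{ a type}).
\]

\begin{lem}\label{realized}
The pair $(q(x),r(x))$ is good for each $x\in X$.
\end{lem}
\begin{proof}
Note first that if $u\R w$, then every formula beginning with $\Diamond$ that is true at $w$ is true at $u$. In particular, $d(t(w))\subseteq d(t(u))$. Together with (LC), and (RC) in the Barcan case, this shows that $u\R w$ implies $q(u)\sqsubseteq q(w)$.

We argue by induction on $r(x)$. Let $t=t(x')$ with $x\E x'$, and let $\Diamond\psi\in t\cap S$ and $\psi\notin t$. Lemma~\ref{drop} gives $y\in R[x']$ satisfying $\psi\wedge\neg\psi^\sharp$. Put $t'=t(y)$. Then $\psi\in t'$, and $d(t')\subsetneq d(t)$ because $\psi^\sharp\in t\setminus t'$. If $t'\in q(x)$, then (G1) holds.

Otherwise $x\models\neg\exists\widehat{t'}$, while $x\models\Diamond\exists\widehat{t'}$ by (LC). Apply Lemma~\ref{drop} to $x$ and $\exists\widehat{t'}$. We obtain $z\in R[x]$ such that $t'\in q(z)$ and $(\exists\widehat{t'})^\sharp$ is true at $x$ but false at $z$. All formulae counted by the rank begin with $\Diamond$, so $r(z)<r(x)$. By the induction hypothesis $(q(z),r(z))$ is good. Since $q(x)\sqsubseteq q(z)$, (G2) holds.
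\end{proof}

Let $X_\varphi$ be the set of triples $(t,q,k)$ such that $(q,k)$ is good, $k\le2N$, and $t\in q$. Put $(t,q,k)<(t',q',k')$ if either
\begin{enumerate}
\item[(a)] $(q,k)=(q',k')$ and $d(t')\subsetneq d(t)$, or
\item[(b)] $k'<k$, $q\sqsubseteq q'$, and $d(t')\subseteq d(t)$.
\end{enumerate}
Let $R_\varphi$ be the reflexive closure of $<$, and let $E_\varphi$ relate triples with the same last two coordinates. Write $\mathfrak F_\varphi=(X_\varphi,R_\varphi,E_\varphi)$, and make a letter $p$ true at $(t,q,k)$ iff $p\in t$.

\begin{lem}\label{frame}
$\mathfrak F_\varphi$ is a finite $\lo M$-frame.
\end{lem}
\begin{proof}
Two steps of kind (a) compose to a step of kind (a), and any other two steps compose to a step of kind (b). As $<$ is also irreflexive, $R_\varphi$ is a finite partial order.

For (LC), suppose $x\mathrel{E_\varphi}y\mathrel{R_\varphi}z$. If $y$ and $z$ lie in one cluster, take $u=x$. Otherwise $y<z$ by (b). Write $x=(s,q,k)$ and $z=(t',q',k')$. Since $q\sqsubseteq q'$, there is $s'\in q'$ with $d(s')\subseteq d(s)$, and we take $u=(s',q',k')$.

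For (RC) when $\lo M=\lo{MGrzB}$, suppose $x\mathrel{R_\varphi}y\mathrel{E_\varphi}z$. If $x$ and $y$ lie in one cluster, take $u=z$. Otherwise $x<y$ by (b), and the second requirement in the definition of $\sqsubseteq$ supplies $u$.
\end{proof}

\begin{lem}[Truth Lemma]\label{truth}
For $\psi\in S$ and $(t,q,k)\in X_\varphi$, we have $(t,q,k)\models\psi$ iff $\psi\in t$.
\end{lem}
\begin{proof}
We use induction on $\psi$. The definitions of type and state handle the Boolean connectives and $\exists$. Suppose $\Diamond\psi\in t$. Either $\psi\in t$, or (G1) or (G2) gives a successor of $(t,q,k)$ whose type contains $\psi$. In each case $(t,q,k)\models\Diamond\psi$. Conversely, suppose that a successor $(t',q',k')$ satisfies $\psi$. Then $\psi\in t'$, so $\Diamond\psi\in d(t')\subseteq d(t)$.
\end{proof}

\begin{thm}\label{small}
Let $\lo M$ be $\lo{MGrz}$ or $\lo{MGrzB}$.
\begin{enumerate}
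\item Each non-theorem of $\lo M$ with $n$ subformulae is refuted in an $\lo M$-frame with at most $8^{4^n}$ points.
\item $\lo M$ is decidable in exponential space.
\end{enumerate}
\end{thm}
\begin{proof}
If $\lo M\nvdash\varphi$, then $\varphi\notin t(x)$ for some $x\in X$, and $(t(x),q(x),r(x))\in X_\varphi$ by Lemma~\ref{realized}. Conversely, if $\varphi\notin t$ for some $(t,q,k)\in X_\varphi$, then $\mathfrak F_\varphi$ is an $\lo M$-frame refuting $\varphi$ by Lemmas~\ref{frame} and~\ref{truth}. Since $|X_\varphi|\le N\cdot2^N(2N+1)\le8^N$, this proves (1).

For (2), search for a triple in $X_\varphi$ whose type omits $\varphi$. Goodness is tested by following Definition~\ref{good}, running through the candidates for $t,\Diamond\psi,t',q',k'$ one at a time. The recursion has depth at most $2N+1$, and each call stores $2^{O(n)}$ bits.
\end{proof}

\section{Lower bounds}\label{lower}

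Both lower bounds come from one family of formulae. Each cluster will display a binary word, and a point of the cluster will carry a copy of this word into all later clusters.

\begin{defn}
Let $\ell>m\ge1$. A \emph{record} is a word $v\in\{0,1\}^\ell$. We write $\tim(v)$ for the number coded by its first $m$ bits and $\bit(v)$ for its last bit. Let $\chi(\bar a,\bar c)$ be a Boolean formula in the letters $a_1,\dots,a_\ell,c_1,\dots,c_\ell$, viewed as a relation between records. A \emph{solution} of $\chi$ is a family of records $v_\sigma$, indexed by the binary strings of length less than $2^m$, such that
\begin{itemize}
\item $\tim(v_\sigma)=|\sigma|$, and $\bit(v_\sigma)$ is the last bit of $\sigma$ if $\sigma$ is nonempty;
\item $\chi(v_\rho,v_\sigma)$ holds whenever $\rho$ is a prefix of $\sigma$, including $\rho=\sigma$.
\end{itemize}
\end{defn}

Let $\theta_\chi$ be $(\tim(\bar c)=0)\wedge\Box\forall\eta$, where $\eta$ is the conjunction of the following formulae for $1\le i\le\ell$ and $b\in\{0,1\}$:
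\begin{align}
&\exists c_i\to c_i,\label{e1}\\
&(p\to\Box p)\wedge(p\wedge a_i\to\Box a_i)\wedge(p\wedge\neg a_i\to\Box\neg a_i),\label{e2}\\
&\exists(p\wedge\bar a=\bar c),\label{e3}\\
&p\to\chi(\bar a,\bar c),\label{e4}\\
&p\wedge\bar a=\bar c\wedge\tim(\bar c)\ne2^m-1\ \to\ \Diamond\bigl(\tim(\bar c)=\tim(\bar a)+1\wedge\bit(\bar c)=b\bigr).\label{e5}
\end{align}
The equations stand for the usual Boolean formulae. The length of $\theta_\chi$ is polynomial in $\ell$ and the length of $\chi$. Writing the carries in \eqref{e5} as nested conjunctions, $\theta_\chi$ has $O(\ell)$ subformulae besides those of $\chi$.

\begin{lem}\label{records}\
\begin{enumerate}
\item If $\chi$ has a solution, then $\theta_\chi$ is satisfiable in the product of a finite tree and a finite set.
\item If $\theta_\chi$ is satisfied in an $\lo{MS4}$-frame, then $\chi$ has a solution $(v_\sigma)$. Moreover, there are points $x_\sigma$ such that $x_\rho\Q x_\sigma$ whenever $\rho$ is a prefix of $\sigma$, and for arbitrary $\rho,\sigma$,
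\[
x_\rho\Q x_\sigma\ \Longrightarrow\ \chi(v_\rho,v_\sigma).\tag{$*$}
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take the product of the tree of strings of length less than $2^m$ and the set $\{0,\dots,2^m-1\}$. At $(\sigma,i)$, give $\bar c$ the value $v_\sigma$. If $i\le|\sigma|$, make $p$ true and give $\bar a$ the value $v_\rho$, where $\rho$ is the prefix of $\sigma$ of length $i$. If $i>|\sigma|$, make $p$ and all of $\bar a$ false. Then $p\wedge\bar a=\bar c$ holds exactly at the points $(\sigma,|\sigma|)$, and \eqref{e1}--\eqref{e5} hold everywhere. So $\theta_\chi$ holds in the root cluster.

(2) Let $x\models\theta_\chi$. Then $\eta$ holds throughout $Q[x]$, and $\bar c$ is constant on each cluster in $Q[x]$ by \eqref{e1}. We choose points $x_\sigma\models p\wedge\bar a=\bar c$, and let $v_\sigma$ be the value of $\bar c$ at $x_\sigma$. For the empty string, use \eqref{e3} in $E[x]$. Given $x_\sigma$ with $\tim(v_\sigma)=|\sigma|<2^m-1$, formulae \eqref{e5} and \eqref{e2} yield $y\in R[x_\sigma]$ at which $\tim(\bar c)=|\sigma|+1$ and $\bit(\bar c)=b$. Choose $x_{\sigma b}\in E[y]$ by \eqref{e3}.

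To prove $(*)$, let $x_\rho\R u\E x_\sigma$. By \eqref{e2} and \eqref{e1}, the point $u$ satisfies $p$, $\bar a=v_\rho$, and $\bar c=v_\sigma$. Now apply \eqref{e4}. In particular, $(v_\sigma)$ is a solution.
\end{proof}

Since $\lo{MS4}$ is Kripke complete, for every logic $\lo M$ between $\lo{MS4}$ and $\lo{Grz}\times\lo{S5}$ we get
\begin{equation}\label{reduction}
\lo M\nvdash\neg\theta_\chi\iff\chi\text{ has a solution}.
\end{equation}

\begin{thm}\label{large}
For each $m\ge2$ there is a formula with $O(m)$ subformulae that is not a theorem of $\lo{Grz}\times\lo{S5}$, and is valid in every $\lo{MS4}$-frame with fewer than $2^{2^{m-1}-1}$ clusters.
\end{thm}
\begin{proof}
Let $\ell=m+2$, and denote the spare bit of a record $v$ by $\cpy(v)$. Put $H=2^{m-1}$, and let $\chi(u,v)$ say that $\tim(v)=\tim(u)+H$ implies $\cpy(v)=\bit(u)$. This takes $O(m)$ subformulae. Clearly $\chi$ has a solution, so $\neg\theta_\chi$ is not a theorem of $\lo{Grz}\times\lo{S5}$.

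Suppose $\theta_\chi$ is satisfied in an $\lo{MS4}$-frame, and take $x_\sigma$, $v_\sigma$ from Lemma~\ref{records}(2). It suffices to show that the points $x_\sigma$ with $|\sigma|=H-1$ lie in distinct clusters. Let $x_\sigma\E x_{\sigma'}$ for two such strings, and let $\rho,\rho'$ be their prefixes of length $i$, where $1\le i<H$. Extend $\sigma$ to a string $\tau$ of length $H+i$. Then $x_\rho\Q x_\tau$ and $x_{\rho'}\Q x_\tau$, so $(*)$ gives $\bit(v_\rho)=\cpy(v_\tau)=\bit(v_{\rho'})$. As $i$ was arbitrary, $\sigma=\sigma'$.
\end{proof}

As in \cite{HK}, hardness is derived from the theorem that EXPSPACE equals alternating exponential time \cite{CKS}.

\begin{thm}\label{complete}
Every logic between $\lo{MS4}$ and $\lo{Grz}\times\lo{S5}$ is EXPSPACE-hard under polynomial-time reductions. In particular, $\lo{MGrz}$ and $\lo{MGrzB}$ are EXPSPACE-complete.
\end{thm}
\begin{proof}
Fix a language in EXPSPACE and an alternating one-tape machine deciding it in exponential time. We may assume that the initial state is existential, that each pair of a state and a symbol has two transitions numbered $0$ and $1$, and that both transitions fix halting configurations. For an input $w$, choose $m$ polynomial in $|w|$ so that all computations halt in fewer than $2^m-1$ steps and stay within the cells $0,\dots,2^m-1$.

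A record codes a tuple $(i,s,h,\gamma,e,\varepsilon,b)$. Its entries are the time, a state, a head position, the scanned symbol, a pointer $e<2^m$, the number of the transition to be applied, and the last bit. For records $u$ and $v$, with the entries of $v$ primed, $\chi(u,v)$ says that $v$ is a valid code and the following hold.
\begin{enumerate}
\item[(i)] The state $s'$ is not rejecting. If it is universal, then $\varepsilon'=b'$.
\item[(ii)] If $i'=0$, then $s'$ is initial and $h'=0$. If $i'=i+1$, then $s',h'$ result from $s,h,\gamma$ by transition $\varepsilon$.
\item[(iii)] We have $e'\le i'$. If $e'=i'$, then $\gamma'$ is the initial content of cell $h'$.
\item[(iv)] If $i<i'$ and $h=h'$, then $i\le e'<i'$.
\item[(v)] If $i=e'<i'$, then $h=h'$ and $\gamma'$ is the symbol written by transition $\varepsilon$ from $(s,\gamma)$.
\end{enumerate}
The formula $\chi$ can be written down in polynomial time. Along a branch of a solution, (iii)--(v) say that $e'$ is the last earlier time at which the head visited $h'$, or $i'$ if there is none, and that $\gamma'$ is the current content of that cell.

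Given a solution, let $K_\sigma$ be the configuration reached by applying in turn the transitions named in $v_\rho$ for the proper prefixes $\rho$ of $\sigma$. By induction on $|\sigma|$, the record $v_\sigma$ gives the state, head position, and scanned symbol of $K_\sigma$. We show by downward induction that each $K_\sigma$ leads to acceptance. If $|\sigma|=2^m-1$, then $K_\sigma$ is halting and not rejecting. If $\sigma=\rho b$ is shorter, then $K_\sigma=K_{\rho0}=K_{\rho1}$ has the successors $K_{\rho00}$ and $K_{\rho10}$. These lead to acceptance, and by (i) they are all of its successors when $K_\sigma$ is universal. Finally, the initial configuration is existential and has the successor $K_0$. So $w$ is accepted.

Conversely, if $w$ is accepted, a solution is obtained by recording the computation in which $\varepsilon=b$ at universal states and $\varepsilon$ is chosen to preserve acceptance at all other states. Hardness now follows from \eqref{reduction}, as EXPSPACE is closed under complement. The upper bound is Theorem~\ref{small}(2).
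\end{proof}

\section{Subframe extensions of \textbf{Grz}}\label{subframe}

Recall that $\lo L\supseteq\lo{Grz}$ is a \emph{subframe logic} iff it is Kripke complete and its Kripke frames are closed under passing to nonempty subsets with the induced order (see \cite{Fin85} and \cite[Sec.~11.3]{CZ}). It has \emph{finite depth} if it contains one of the bounded depth formulae $bd_n$.

Until Theorem~\ref{dichotomy}, let $\lo L\supsetneq\lo{Grz}$ be a subframe logic of infinite depth. Then every finite chain is an $\lo L$-frame, so $\lo L\subseteq\lo{Grz.3}$. We will find a formula that is consistent with $\lo{MLB}$ but is satisfiable in no $\lo{ML}$-frame. Trees are finite and grow upward from their roots.

\begin{lem}\label{tree}
There are a tree $T$, a leaf $\ell$ of $T$, and $k\ge1$ such that:
\begin{enumerate}
\item every tree obtained from $T$ by placing one finite chain on top of each leaf is an $\lo L$-frame;
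\item the tree $T^*$ obtained from $T$ by placing two mutually incomparable $k$-element chains on top of $\ell$ is not an $\lo L$-frame.
\end{enumerate}
\end{lem}
\begin{proof}
A \emph{stretching} of a tree is obtained by replacing each point with a nonempty finite chain. Call a tree \emph{elastic} if all its stretchings are $\lo L$-frames. The one-point tree is elastic. Since $\lo{Grz}$ is the logic of finite trees, some tree is not an $\lo L$-frame. It order-embeds into a full binary tree, which is therefore not elastic.

A full binary tree is built from a point by repeatedly giving two children to a leaf. So there is an elastic tree $T_0$ that ceases to be elastic when one of its leaves receives two children. Some stretching of the enlarged tree is not an $\lo L$-frame. It consists of a stretching $T$ of $T_0$ and two chains on top of a leaf $\ell$ of $T$. Lengthening these chains to a common length $k$ gives (2). The trees in (1) are stretchings of $T_0$.
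\end{proof}

Let $o$ be the root of $T$, and write $g\parallel h$ if $g,h\in T$ are incomparable. Put $K=2k-1$ and $I_j=\{jK,\dots,jK+K-1\}$ for $j\in\{0,1\}$. We use the letters $z$, $p_g$ for $g\in T$, and $c_i$ for $i\in I_0\cup I_1\cup\{*\}$. The \emph{colors}
\[
\kappa_i=\forall\Bigl(c_i\wedge\bigwedge_{i'\ne i}\neg c_{i'}\Bigr)
\]
are pairwise incompatible and constant on clusters. For $j\in\{0,1\}$, let
\[
\gamma_j=\Diamond\bigl(z\wedge\kappa_{jK}\wedge\Diamond(z\wedge\kappa_{jK+1}\wedge\dots\wedge\Diamond(z\wedge\kappa_{jK+K-1})\cdots)\bigr)\wedge\bigwedge_{i\in I_{1-j}}\Box(\kappa_i\to\Box\neg z).
\]
Starting from the leaves of $T$, define
\[
\tau^j_g=\kappa_*\wedge\Box p_g\wedge\bigwedge_{h>g}\neg p_h\wedge\bigwedge_{h\parallel g}\Box\neg p_h\wedge\bigwedge_{h\text{ a child of }g}\Diamond\tau^j_h,
\]
with the additional conjunct $\gamma_j$ when $g=\ell$. Finally, let
\[
\delta=\kappa_*\wedge\Box(\kappa_*\to\exists\tau^0_o\wedge\exists\tau^1_o).
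\]

\begin{lem}\label{unsat}
The formula $\delta$ is not satisfiable in any $\lo{ML}$-frame.
\end{lem}
\begin{proof}
Suppose $x_0\models\delta$ in an $\lo{ML}$-frame $(X,R,E)$. Since $R$ is Noetherian, there is a point $x$ that is maximal among the points of $R[x_0]$ satisfying $\kappa_*$. Every $y\in Q[x]$ satisfying $\kappa_*$ lies in $E[x]$: if $x\R u\E y$, then $u\models\kappa_*$, so $u=x$.

As $x\models\exists\tau^0_o\wedge\exists\tau^1_o$, we can choose points $x^j_g\in Q[x]$ satisfying $\tau^j_g$ so that $x^j_g\R x^j_h$ whenever $g\le h$. They all lie in $E[x]$. The conjuncts involving the letters $p_h$ show that $g\mapsto x^j_g$ is an order embedding for each $j$. By $\gamma_j$, there is a chain
\[
x^j_\ell\R y^j_1\R\cdots\R y^j_K\qquad\text{with}\quad y^j_a\models z\wedge\kappa_{jK+a-1}.
\]
The middle points $y^0_k$ and $y^1_k$ have different colors, so they lie in different clusters. By Lemma~\ref{antisym}, we can fix $j$ such that $y^j_k\Q y^{1-j}_k$ fails.

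Since $x^j_\ell\E x^{1-j}_\ell$, repeated use of (LC) gives $x^j_\ell\R u_1\R\cdots\R u_k$ with $u_a\E y^{1-j}_a$. Consider the chains
\[
u_1,\dots,u_k\qquad\text{and}\qquad y^j_k,\dots,y^j_K.
\]
Their $2k$ points have distinct colors, all different from $\kappa_*$. Hence they are distinct and lie strictly above $x^j_\ell$. Let $a\le k\le b$. The color of $u_a$ has its index in $I_{1-j}$, so $u_a\models\Box\neg z$ by $\gamma_j$, and $u_a\R y^j_b$ fails. If $y^j_b\R u_a$, then $y^j_k\R u_k\E y^{1-j}_k$, contrary to the choice of $j$. So the two chains are mutually incomparable.

Finally, if $g\not\le\ell$, then $g\parallel\ell$, and so $x^j_g\models\Box\neg p_\ell$. The points of both chains satisfy $\Box p_\ell$, and are therefore incomparable with $x^j_g$. Thus the two chains and the points $x^j_g$ form a copy of $T^*$ in the $\lo L$-frame $(X,R)$. This contradicts Lemma~\ref{tree}(2).
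\end{proof}

Lemma~\ref{antisym} can fail in descriptive frames (see \cite[Sec.~6]{BK24}), which leaves room for an algebraic model of $\delta$. We build one by gluing Kripke frames along an ultrafilter, a device familiar from neighborhood semantics (compare the ultrabouquets of \cite{She}).

\begin{lem}\label{sat}
$\lo{MLB}\nvdash\neg\delta$.
\end{lem}
\begin{proof}
Let $D$ be the set of triples $(\lambda,j,n)$, where $\lambda$ is a leaf of $T$, $j\in\{0,1\}$, and $n\ge1$. On $Y=(\omega+1)\times D$, put $(m,d)\R(m',d')$ iff $m\ge m'$ and $d=d'$. Let $X$ be the disjoint union of $Y$ and $T\times\{0,1\}$. The \emph{level} of $(m,d)\in Y$ is $m$, and all points of $T\times\{0,1\}$ have level $\omega$. For $U\subseteq X$, let $\exists U$ be the union of the levels that meet $U$.

For $d=(\lambda,j,n)$, the set $C_d=\{(m,d)\mid m\le2Kn-jK\}$ is a finite chain and an $R$-upset of $Y$. Let $T^j_n\subseteq X$ be the tree obtained from $T\times\{j\}$ by placing $C_{(\lambda,j,n)}$ on top of $(\lambda,j)$ for each leaf $\lambda$. It is an $\lo L$-frame by Lemma~\ref{tree}(1). Fix a nonprincipal ultrafilter on the positive integers, and let ``almost all $n$'' refer to it. Define $\Diamond U\subseteq X$ by
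\begin{align*}
\Diamond U\cap Y&=R^{-1}[U\cap Y],\\
(g,j)\in\Diamond U&\iff\text{for almost all $n$, $(g,j)$ sees a point of $U$ in $T^j_n$}.
\end{align*}
This operator preserves finite unions. We claim that the algebra $(\wp(X),\Diamond,\exists)$ validates $\lo{MLB}$ and refutes $\neg\delta$.

\emph{The algebra validates $\lo L$.} Fix $U$ and $j$. For almost all $n$, the set $\Diamond U\cap T^j_n$ consists of the points that see $U\cap T^j_n$ in $T^j_n$. Indeed, the two sets agree on the chains for all $n$, and at each of the finitely many points $(g,j)$ for almost all $n$. By induction on an $\exists$-free formula $\psi$, we obtain for every valuation $v$:
\[
\text{for almost all $n$, the truth set of $\psi$ in $T^j_n$, under the restriction of $v$, is $v(\psi)\cap T^j_n$.}\tag{$\dagger$}
\]
So if $\psi\in\lo L$, then $v(\psi)$ contains $T\times\{0,1\}$. It also contains $Y$, because $v(\psi)\cap Y$ is the truth set of $\psi$ in $(Y,R)$. That frame is a disjoint union of Noetherian chains, and hence validates $\lo{Grz.3}\supseteq\lo L$.

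\emph{The operators commute.} Clearly $\exists$ is an $\lo{S5}$-operator. Let $U\ne\varnothing$, and let $m$ be the least level meeting $U$. The set $\Diamond U$ meets no level less than $m$. It meets every level from $m$ to $\omega$: for $m<\omega$ this is witnessed inside $Y$, and for $m=\omega$ it follows from $U\subseteq\Diamond U$. So $\exists\Diamond U$ is the set of points of level at least $m$. The same is true of $\Diamond\exists U$, since for $m<\omega$ each $(g,j)$ sees a point of level $m$ in $T^j_n$ once $n$ is large. Thus $\exists\Diamond U=\Diamond\exists U$.

\emph{The formula $\delta$ is satisfied.} Make $c_*$ true on level $\omega$, and $c_i$ true on the finite levels $m$ with $-m\equiv i\pmod{2K}$. Then each color $\kappa_i$ has the same value as $c_i$. Make $z$ true at the $K$ points at the bottom of each chain $C_d$. Make $p_g$ true at the points $(h,j)$ with $h\ge g$ and on the chains $C_{(\lambda,j,n)}$ with $\lambda\ge g$.

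Read upward, the first $K$ points of $C_{(\lambda,j,n)}$ have the colors $\kappa_{jK},\dots,\kappa_{jK+K-1}$, and no later point satisfies $z$. Hence $\tau^j_o$, with each $\kappa_i$ replaced by $c_i$, is true at the root of every $T^j_n$. By $(\dagger)$, $(o,j)\in v(\tau^j_o)$ for both $j$. So $\exists\tau^0_o\wedge\exists\tau^1_o$ holds wherever $\kappa_*$ does, and $\delta$ holds on level $\omega$.
\end{proof}

\begin{thm}\label{dichotomy}
Let $\lo L\supseteq\lo{Grz}$ be a subframe logic, and let $\lo M$ be $\lo{ML}$ or $\lo{MLB}$. The following are equivalent.
\begin{enumerate}
\item $\lo M$ has the fmp.
\item $\lo M$ is Kripke complete.
\item $\lo L=\lo{Grz}$ or $\lo L$ has finite depth.
\end{enumerate}
If (3) fails, then every logic between $\lo{ML}$ and $\lo{MLB}$ is Kripke incomplete.
\end{thm}
\begin{proof}
The last statement follows from Lemmas~\ref{unsat} and~\ref{sat}, and it gives (2)$\Rightarrow$(3). The implication (1)$\Rightarrow$(2) is trivial. For (3)$\Rightarrow$(1), the case $\lo L=\lo{Grz}$ is covered by Theorem~\ref{small}. For each $n$, the logic $\lo{MGrz}+bd_n$ is locally tabular \cite[Sec.~4.10]{Bez}, so all its extensions have the fmp.
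\end{proof}

For example, $\lo{MGrz.3}$ and $\lo{MGrz.3B}=[\lo{Grz.3},\lo{S5}]$ are Kripke incomplete. So are the monadic extensions of $\lo{Grz}+bw_n$ for every bound $n\ge1$ on the width.

\section{Predicate extensions}\label{predicate}

Let $\lo{QL}$ be the least predicate modal logic containing $\lo L$ (see \cite[Def.~2.6.1]{GSS}), and let $\lo{QLB}$ be its extension by $\Diamond\exists xP(x)\to\exists x\Diamond P(x)$. For a monadic formula $\varphi$, let $\varphi^t$ result from replacing the letters by distinct atoms $P(x)$ and $\exists$ by $\exists x$. A logic $\lo M$ is the \emph{monadic fragment} of a predicate logic $\lo Q$ if $\lo M=\{\varphi\mid\lo Q\vdash\varphi^t\}$.

We first complete the one-variable picture. We use the Kripke bundle $\mathcal B(\mathfrak F)$ associated with a frame $\mathfrak F$ in \cite[Sec.~4]{BK24}. Its worlds are the clusters of $\mathfrak F$, and the individuals of a world are its points. For a nonempty tuple $\bar a$ of individuals of a world, $\Diamond\psi(\bar a)$ holds there iff $\psi(\bar b)$ holds for some tuple $\bar b$ in some world, where $a_i\R b_i$ for all $i$, and $a_i=a_j$ implies $b_i=b_j$. A formula is \emph{strongly valid} if all its substitution instances are valid. We need three facts.
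\begin{itemize}
\item The formulae strongly valid in a Kripke bundle form a predicate modal logic \cite[Prop.~5.2.12]{GSS}.
\item $\mathfrak F\models\varphi$ iff $\mathcal B(\mathfrak F)\models\varphi^t$ \cite[Sec.~5]{BK24}.
\item If $\mathfrak F$ is an $\lo{MGrz}$-frame, then $\lo{QGrz}$ is strongly valid in $\mathcal B(\mathfrak F)$ \cite[end of Sec.~7]{BK24}.
\end{itemize}

\begin{thm}\label{barcan}
$\lo{MGrzB}$ is the monadic fragment of $\lo{QGrzB}$.
\end{thm}
\begin{proof}
The translation $(-)^t$ turns derivations in $\lo{MGrzB}$ into derivations in $\lo{QGrzB}$. Conversely, a non-theorem $\varphi$ of $\lo{MGrzB}$ is refuted in a finite $\lo{MGrzB}$-frame $(X,R,E)$. Define $\mathfrak F=(X\times\omega,R',E')$ by letting $(x,n)\mathrel{E'}(y,m)$ iff $x\E y$, and
\[
(x,n)\mathrel{R'}(y,m)\iff(x\R y\text{ and }x\ne y)\text{ or }(x=y\text{ and }n\ge m).
\]
Then $\mathfrak F$ is an $\lo{MGrz}$-frame, and the projection onto $X$ is a p-morphism. So $\mathcal B(\mathfrak F)$ refutes $\varphi^t$. By (RC) for $X$, each point of a cluster accessible from a cluster $w$ of $\mathfrak F$ has infinitely many $R'$-predecessors in $w$.

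It remains to verify all instances of the Barcan formula in $\mathcal B(\mathfrak F)$. Suppose $\Diamond\exists x\psi(x,\bar a)$ holds at $w$, as witnessed by $\psi(b,\bar b)$ in an accessible world. Choose a predecessor $a\in w$ of $b$ that does not occur in $\bar a$. Then the tuple $(b,\bar b)$ witnesses $\Diamond\psi(a,\bar a)$, so $\exists x\Diamond\psi(x,\bar a)$ holds at $w$.
\end{proof}

We now turn to two variables. The G\"odel translation $\G$ prefixes $\Box$ to atoms, implications, and universal quantifiers, and commutes with $\bot$, $\wedge$, $\vee$, and $\exists$. A predicate modal logic $\lo Q\supseteq\lo{QS4}$ is a \emph{modal companion} of $\lo{IQC}$ if $\lo{IQC}=\{\beta\mid\lo Q\vdash\G(\beta)\}$. We will use that $\lo{QS4}\vdash\Box\forall x\Box\psi\leftrightarrow\Box\forall x\psi$, a consequence of the converse Barcan formula.

\begin{exm}\label{counter}
Consider the sentence
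\[
\beta=\neg\bigl(\forall x\forall y(A(x)\vee B(y))\wedge\neg\forall xA(x)\wedge\neg\forall yB(y)\bigr).
\]
Take the Kripke frame $(\omega,\le)$ with domain $\{0,\dots,n\}$ at the world $n$. At $n$, let both $A$ and $B$ hold of each $k<n$. Of $n$ itself, let only $A$ hold if $n$ is odd, and only $B$ if $n$ is even. This is an intuitionistic model. In each world one of the predicates holds of all individuals, but no world forces $\forall xA(x)$ or $\forall yB(y)$. Hence $\lo{IQC}\nvdash\beta$.

Now put $a=\forall x\Box A(x)$ and $b=\forall y\Box B(y)$. By classical quantifier laws, the translation of the negated conjunction in $\beta$ is equivalent in $\lo{QS4}$ to
\[
\Box\neg\bigl(\Box(a\vee b)\wedge\Box\Diamond\neg a\wedge\Box\Diamond\neg b\bigr).
\]
The three conjuncts imply $\Box\Diamond a\wedge\Box\Diamond\neg a$. This contradicts the McKinsey axiom $\Box\Diamond a\to\Diamond\Box a$, which is provable in $\lo{Grz}$. Thus $\lo{QGrz}\vdash\G(\beta)$.
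\end{exm}

The point of the example is that the sentences $a$ and $b$ need not be persistent, and yet an intuitionistic formula with two variables can relate their truth values in a single world. In the same way one can imitate the frame formula \cite{Fin74} of any finite rooted preorder.

\begin{thm}\label{companion}
Let $\lo L$ be a proper extension of $\lo{S4}$. There is a sentence $\beta$ with two variables and only unary predicates such that $\lo{QL}\vdash\G(\beta)$, while $\beta$ fails in an intuitionistic Kripke model with constant domain.
\end{thm}
\begin{proof}
Since $\lo{S4}$ has the fmp, some finite preorder $\mathfrak F=(W,\preceq)$ with a root $r$ does not validate $\lo L$. Write ${\uparrow}u=\{w\mid u\preceq w\}$. Take unary predicates $U$ and $P_w$ and propositional letters $a_w$ for $w\in W$, and put $s_w=\forall x(U(x)\to P_w(x))$. Consider the following intuitionistic sentences and modal formulae:
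\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lll}
\text{(i)}&\forall x\forall y(U(x)\wedge U(y)\to P_u(x)\vee P_w(y))\qquad&\Box\neg(a_u\wedge a_w)\\
\text{(ii)}&s_w\to s_u&\Box(\Diamond a_u\to\Diamond a_w)\\
\text{(iii)}&\forall x(U(x)\to P_u(x)\vee s_w)&\Box(a_u\to\neg\Diamond a_w)\\
\text{(iv)}&\bigwedge_{w\notin V}s_w\to\bigvee_{w\in V}s_w&\Box\neg\bigl(\bigwedge_{w\notin V}\neg\Diamond a_w\wedge\bigwedge_{w\in V}\Diamond a_w\bigr)
\end{array}
\]
Here (i) is taken for $u\ne w$, (ii) for $u\preceq w$, (iii) for $u\not\preceq w$, and (iv) for each $V\subseteq W$ not of the form ${\uparrow}u$. Let $\beta$ say that the conjunction of the left column implies $s_r$. Let $\chi$ say that the conjunction of the right column implies $\neg\Diamond a_r$.

Let $\chi'$ result from $\chi$ by substituting for each $a_w$ the sentence
\[
\alpha_w=\exists x(\Box U(x)\wedge\neg\Box P_w(x)).
\]
In $\lo{QS4}$, the sentence $\G(s_w)$ is equivalent to $\neg\Diamond\alpha_w$. By classical quantifier laws, the translation of each entry on the left is then equivalent to this substitution instance of the entry on the right. Hence $\lo{QS4}\vdash\G(\beta)\leftrightarrow\Box\chi'$.

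We show that $\lo L\vdash\chi$, which yields $\lo{QL}\vdash\G(\beta)$. Suppose $\chi$ fails at a point $x_0$ of the canonical model of $\lo L$. For $x\in R[x_0]$, let $V(x)=\{w\mid x\models\Diamond a_w\}$. By (iv), $V(x)={\uparrow}u$ for some $u$. By (ii) and (iii), $x\models a_u$ implies $V(x)={\uparrow}u$. Define $f\colon R[x_0]\to W$ as follows. If $x\models a_u$, put $f(x)=u$, which is unambiguous by (i). If $x$ satisfies no $a_u$, let $f(x)$ be the first $u$, in a fixed enumeration of $W$, with $V(x)={\uparrow}u$.

In both cases $V(x)={\uparrow}f(x)$. If $x\R y$, then $f(y)\in V(y)\subseteq V(x)$, so $f(x)\preceq f(y)$. If $f(x)\preceq w$, then some $y\in R[x]$ satisfies $a_w$, and $f(y)=w$. Thus $f$ is a p-morphism, and it is onto because $x_0\models\Diamond a_r$. Its fibers are defined by formulae. So a refutation of a theorem of $\lo L$ in $\mathfrak F$ pulls back to a refutation of a substitution instance of that theorem in the canonical model. This is a contradiction.

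To refute $\beta$, take as worlds the finite sequences $r=w_0\preceq w_1\preceq\dots\preceq w_n$, ordered by extension, with constant domain $\omega$. At such a world, let $U(k)$ hold iff $k\le n$. Let $P_w(k)$ hold iff either $k<n$, or $k=n$ and $w\ne w_n$. These predicates are persistent, and $\alpha_w$ is true exactly when $w_n=w$. Sending a sequence to its last entry is a p-morphism onto $\mathfrak F$, and $\chi$ fails at $r$ in $\mathfrak F$ under the valuation $a_w\mapsto\{w\}$. So $\chi'$, and hence $\G(\beta)$, fails at the root of our model. This means that the root does not force $\beta$.
\end{proof}

Since $\lo{QS4}$ is a modal companion of $\lo{IQC}$, we obtain:

\begin{cor}
For $\lo L\supseteq\lo{S4}$, the logic $\lo{QL}$ is a modal companion of $\lo{IQC}$ iff $\lo L=\lo{S4}$. If $\lo L\ne\lo{S4}$, then the G\"odel translation embeds neither $\lo{IQC}$ nor the intuitionistic logic of constant domains faithfully into any extension of $\lo{QL}$.
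\end{cor}

\section{Conclusions}\label{conclusion}

We have sharpened the finite model theorem of \cite{BK24} as follows.
\begin{enumerate}
\item The worst-case size of a smallest countermodel for $\lo{MGrz}$ and $\lo{MGrzB}$ is $2^{2^{\Theta(n)}}$, and both logics are EXPSPACE-complete.
\item Among the proper subframe extensions of $\lo{Grz}$, the theorem holds exactly for those of finite depth.
\item The resulting faithfulness of the G\"odel translation into $\lo{QGrz}$ does not extend from one variable to two.
\end{enumerate}

The bounds also apply to two related systems. A cluster is \emph{clean} if no two distinct points in it are $R$-related. The extension $\lo M^+\lo{Grz}$ of $\lo{MGrz}$ by the G\"odel translation of the Casari formula is the logic of finite $\lo{MGrz}$-frames with clean clusters \cite{BBI}. Likewise, $\lo{Grz}\times\lo{S5}$ is the logic of finite $\lo{MGrzB}$-frames with clean clusters \cite{BK25}.

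\begin{cor}
Theorem~\ref{small} holds for $\lo M^+\lo{Grz}$ and $\lo{Grz}\times\lo{S5}$, and both logics are EXPSPACE-complete.
\end{cor}
\begin{proof}
Use $\sqsubseteq$ as for $\lo{MGrz}$ and $\lo{MGrzB}$, respectively. Delete (G1) from Definition~\ref{good} and (a) from the definition of $<$. Lemmas~\ref{frame} and~\ref{truth} remain true, and $\mathfrak F_\varphi$ now has clean clusters.

In Lemma~\ref{realized}, replace the canonical model by a finite countermodel with clean clusters, and let $r(x)$ be the number of types realized in $Q[x]\setminus E[x]$. Suppose $x\E x'$ and $x'\models\neg\psi\wedge\Diamond\psi$. Choose $y\in R[x']$ satisfying $\psi$. Then $y\in Q[x]$, and $y\notin E[x]$ by cleanness. Let $x\R u\E y$, and let $z$ be maximal among the points of $R[u]$ whose state contains $t(y)$. By Lemma~\ref{antisym}, $Q[z]\subseteq Q[x]\setminus E[x]$. By maximality, $t(y)$ is not realized in $Q[z]\setminus E[z]$. Hence $r(z)<r(x)$, and (G2) holds by induction with $t'=t(y)$ and the pair $(q(z),r(z))$.

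The proof of Theorem~\ref{small} now applies, and hardness is given by Theorem~\ref{complete}.
\end{proof}

We close with two problems. The first is to extend Theorem~\ref{dichotomy} to cofinal subframe logics, and to subframe logics above $\lo{S4}$ that do not contain $\lo{Grz}$. The second is to axiomatize $\{\beta\mid\lo{QGrz}\vdash\G(\beta)\}$, which by Example~\ref{counter} properly extends $\lo{IQC}$, although the two have the same one-variable fragment.

\end{document}
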